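\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\sr}{\mathsf r}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfm}{\mathsf m}

\begin{document}

\title[Quantization and Fractalization in Weakly Nonlinear FPUT Lattices]
{Dispersive Quantization and Fractalization in Weakly Nonlinear
Fermi--Pasta--Ulam--Tsingou Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Talbot effect for nonlinear periodic Fermi--Pasta--Ulam--Tsingou
chains with a step function as initial displacement. Let $h$ be the spacing of
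the masses and $\alpha$ the coefficient of the quadratic force, and suppose that
$\alpha/h$ has a finite limit. At times $t=O(h^{-2})$, the displacement is then
asymptotic to two counter-propagating waves, each of which is the linear Talbot
profile plus a correction that is H\"older continuous of every order less than
one. Thus the jumps at rational times and the fractal dimension at irrational
times are unaffected by the nonlinearity. The limiting profiles are piecewise
constant at all rational times if and only if $\alpha/h\to0$. The proof rests on
two results: the Korteweg--de Vries limit of the periodic chain, on arbitrary
intervals of the slow time, for strains of bounded energy and Sobolev regularity
greater than $-\frac23$; and a smoothing estimate for the periodic
Korteweg--de Vries equation with measures as initial data.
\end{abstract}

\maketitle

\begin{quote}\it
It was very curious to observe that though the grating was greatly out of the
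focus of the lens \dots\ the appearance of the bands was perfectly distinct and
well defined.

\hfill\rm --- Henry Fox Talbot, \cite{Talbot}
\end{quote}

\section{Introduction and Historical Background.}

In 1836, Talbot, \cite{Talbot}, reported that light passing through a grating
forms sharp images of the grating at regularly spaced distances. Much later,
Oskolkov, \cite{Osk}, and Berry and Klein, \cite{BK}, found the mathematical
counterpart in linear dispersive equations on a circle. A step function evolves
into a piecewise constant profile at rational multiples of a basic time, and into
a continuous, typically fractal, profile at the irrational multiples. These
effects are known as dispersive quantization, \cite{Olver}, and fractalization.
Erdo\u gan and Tzirakis, \cite{ET}, carried them over to the nonlinear
Korteweg--de Vries (KdV) equation, by showing that its solutions differ from the
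linear ones by a smoother function.

The KdV equation owes much of its prominence to Zabusky and Kruskal, \cite{ZK},
who used it to model the mass-spring chain of Fermi, Pasta, Ulam, and Tsingou
(FPUT), \cite{FPU}. Olver and Stern, \cite{OS}, asked whether the chain inherits
the Talbot effect from its model. For the linear chain with spacing $h$, their
plots at times of order $h^{-2}$ show fractal-like profiles which, at rational
times, roughly follow the quantized ones. For the nonlinear chain, their
computations were confined to $64$ masses, and they left the question open.

The known theorems on continuum limits do not settle it. The quantity that obeys
the KdV equation is the \emph{strain}, that is, the derivative of the
displacement. A step in the displacement therefore corresponds to delta functions
in the KdV data, and these belong to the Sobolev space $H^\beta$ only when
$\beta<-\frac12$. The KdV limit was justified for smooth data by Schneider and
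Wayne, \cite{SW}, and Bambusi and Ponno, \cite{BP}. For the infinite chain, Hong,
Kwak, and Yang, \cite{HKY}, lowered the regularity to $\beta>\frac34$, and Koch
and Liu, \cite{KL}, have reached $\beta>-\frac34$ on short intervals of the slow
time and $\beta=0$ on arbitrary ones. However, the Talbot effect requires
periodicity. Here the best result we know of is that of Kwak and Yang, \cite{KY},
who treat $\beta>0$ on short intervals and pose the case of $L^2$ data and
arbitrary intervals as an open problem. Koch and Liu expect the periodic limit to
hold down to $\beta=-\frac12$, which would still exclude the step. The smoothing
estimate of \cite{ET} also requires $\beta>-\frac12$.

In this paper we remove both obstacles. Theorem~\ref{limit} establishes the KdV
limit of the periodic chain for strains of bounded energy in $H^\beta$,
$\beta>-\frac23$, with no restriction on the size of the limiting data or the
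length of the slow time interval. Theorem~\ref{smooth} shows that the KdV
evolution of a measure differs from its linear evolution by a term that is almost
one derivative smoother. Together they lead to Theorem~\ref{talbot}, which
answers the question of Olver and Stern whenever the coefficient $\alpha$ of the
quadratic force is $O(h)$. This range includes the critical size
$\alpha\asymp h$, at which the limiting dynamics become nonlinear and exact
quantization is lost. Larger $\alpha$ is not treated.

The proofs draw on several existing ideas. The integrals of the Toda lattice have
long served as approximate invariants of the FPUT chain; see \cite{GMMP} and its
references. We use them through the discrete Miura transformation of Kac and van
Moerbeke, \cite{KvM}, and control negative Sobolev norms by varying a spectral
parameter, as in \cite{KVZ,KoT}. Our dispersive bound adapts Bourgain's $L^4$
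estimate, \cite{B93}, and the normal form of \cite{BIT}, both of which were
brought to the periodic chain in \cite{KY}. Identifying a lattice limit through
compactness and a uniqueness theorem is the strategy used in \cite{KOVW} for the
Ablowitz--Ladik system.

\section{Fermi--Pasta--Ulam--Tsingou Chains and their Continuum Limit.}

Consider $M$ masses at the nodes $x_n=nh$ of the unit circle, where $h=2\pi/M$.
In the scaling of \cite{OS}, with unit wave speed, their displacements satisfy
\begin{equation}\label{fput}
\ddot u_n=h^{-2}\bigl[F(u_{n+1}-u_n)-F(u_n-u_{n-1})\bigr],
\qquad n\in\mathbb Z/M\mathbb Z.
\end{equation}
We let $M\to\infty$, and assume throughout that
\begin{equation}\label{force}
F(y)=y+\alpha y^2+h^2N_1(y),\qquad \alpha/h\longrightarrow\kappa\in\mathbb R.
\end{equation}
The smooth function $N_1$ may depend on $h$, provided $N_1(y)/y^3$ is bounded on
bounded intervals, uniformly in $h$. The quadratic FPUT chain has $N_1=0$, and
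the Toda lattice has $F(y)=(e^{2\alpha y}-1)/(2\alpha)$. Another example is
$F(y)=\Phi(hy)/h$, which describes displacements of order $h$ under any fixed
smooth force with $\Phi(0)=0$, $\Phi'(0)=1$.

On either the lattice or the circle, $\av a$ denotes the mean of $a$, and the
Lebesgue norms $\nm a_1,\nm a_2,\dots$ refer to the measure of total mass one.
The Fourier coefficients are $\widehat a_k=\av{a\,e^{-ikx}}$, with
$-M/2<k\le M/2$ on the lattice, and
$\nm a_{H^\beta}^2=\sum(1+k^2)^\beta|\widehat a_k|^2$. When we translate a lattice
function or compare it with a function on the circle, we identify it with its
trigonometric interpolant. We write $\nabla^+a_n=(a_{n+1}-a_n)/h$ and
$\nabla^-a_n=(a_n-a_{n-1})/h$. Constants never depend on $h$.

In terms of the strain $v=\nabla^+u$ and velocity $p=\dot u$, the system
\eqref{fput} reads
\begin{equation}\label{system}
\dot v=\nabla^+p,\qquad \dot p=\nabla^-(v+h^2\cN),\qquad
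\cN=\tfrac12\epsilon v^2+O(h^2|v|^3),\qquad \epsilon=2\alpha/h,
\end{equation}
where the estimate on $\cN$ holds as long as $hv$ is bounded. We assume that
$\av p=0$, that
\begin{equation}\label{data}
h^{1/2}\bigl(\nm v_2+\nm p_2\bigr)+\nm v_{H^{s-1}}+\nm p_{H^{s-1}}\le C
\quad\text{at } t=0,\quad\text{for some } s>\tfrac13,
\end{equation}
and that each Fourier coefficient of $v(0),p(0)$ converges to the corresponding
coefficient of a pair of distributions $v^0,p^0$.

The first term in \eqref{data} bounds the conserved energy
$\sum_n\bigl[\frac12(hp_n)^2+V(hv_n)\bigr]$, where $V'=F$ and $V(0)=0$. On bounded
intervals, $V(y)=\frac12y^2(1+O(h))$. By continuity in time, for small $h$ the
solution is therefore global, and $\nm v_2^2+\nm p_2^2$ is constant up to a factor
$1+O(h)$. In particular, at all times,
\begin{equation}\label{energy}
\nm v_2+\nm p_2\le Ch^{-1/2},\qquad \nm{hv}_\infty\le C,\qquad
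\nm{hv}_4\le Ch^{1/4}.
\end{equation}

The usual formal expansion of a right-moving wave $v\approx\frac12W(\tau,\xi)$
produces the KdV equation
\begin{equation}\label{kdv}
W_\tau+W'''+12\,\kappa\,WW'=0,\qquad \tau=\tfrac1{24}h^2t,\qquad \xi=x-t,
\end{equation}
where primes denote $\xi$ derivatives. The times $t$ and $\tau$ will always be
related in this way. Kappeler and Topalov, \cite{KT}, proved that, for every $T$,
the solution map of \eqref{kdv} extends from smooth real periodic data to a
continuous map $H^{-1}\to C([-T,T];H^{-1})$; see also \cite{KV}. This extension is
what we mean by the solution with rough data.

\begin{theorem}\label{limit}
Under the preceding assumptions, let $W_R,W_L$ be the solutions to \eqref{kdv}
with initial data $v^0-p^0$ and $v^0+p^0$, and let $U_R,U_L$ be their primitives
of mean zero. Then, for every $T>0$, uniformly for $|\tau|\le T$ as $h\to0$,
\[
(v-p)(t,\cdot+t)\longrightarrow W_R(\tau),\qquad
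(v+p)(t,\cdot-t)\longrightarrow W_L(-\tau)\qquad\text{in } H^{-2/3},
\]
and
\begin{equation}\label{ulimit}
\bigl\lVert u(t,x)-\av u-\tfrac12\bigl[U_R(\tau,x-t)+U_L(-\tau,x+t)\bigr]
\bigr\rVert_{H^{1/3}}\longrightarrow0.
\end{equation}
\end{theorem}

The proof is given in Sections \ref{sec:est} and \ref{sec:lim}.

\begin{remark}
Every family of data that is bounded in $H^{-1/2}$ satisfies \eqref{data}. Every
mean zero pair $v^0,p^0\in H^\beta$ with $\beta>-\frac23$ is a limit of admissible
data, namely its truncations to $|k|\le h^{-1/2}$. If the data converge in $L^2$,
then so do the waves $v\mp p$ in Theorem~\ref{limit}. Indeed, the KdV flow is
continuous in $L^2$ and preserves the norm, \cite{B93}, while conservation of
energy shows that $\nm{v-p}_2^2+\nm{v+p}_2^2$ tends uniformly to
$\nm{W_R}_2^2+\nm{W_L}_2^2$. This answers the question raised in \cite{KY}.
\end{remark}

When $\kappa\ne0$, the function $q=-2\kappa W$ satisfies $q_\tau+q'''=6qq'$. We
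will repeatedly use Miura's identity, \cite{Miura}: if $z$ is a constant and
$q=m'+m^2+z$, then
\begin{equation}\label{miura}
q_\tau+q'''-6qq'=(\partial_\xi+2m)\bigl[m_\tau+m'''-(2m^3+6zm)'\bigr].
\end{equation}
For real $m$ and $z$, the vanishing of the bracket is the defocusing modified KdV
equation in a uniformly moving frame.

\section{The Riemann Problem.}

Let $M$ be even. As in \cite{OS}, the masses start at rest, with
\begin{equation}\label{step}
u_n(0)=\begin{cases}1,&0<x_n<\pi,\\ 0,&-\pi<x_n<0,\\ \frac12,&x_n=0,\ \pi.\end{cases}
\end{equation}
Since $|\widehat v_k|\le\frac1{2\pi}\sum|u_{n+1}-u_n|$, condition \eqref{data}
holds for every $s<\frac12$, with $v^0=\delta_0-\delta_\pi$ and $p^0=0$. Thus both
waves in Theorem~\ref{limit} are given by a single function $U=U_R=U_L$. When
$\kappa=0$, it is the linear Talbot profile
\[
U_0(\tau,\xi)=\frac2\pi\sum_{\text{odd }k\ge1}\frac{\sin(k\xi+k^3\tau)}k.
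\]
We call $\tau$ \emph{rational} if $\tau/\pi\in\mathbb Q$. At rational times, $U_0$
is piecewise constant, with finitely many jumps, located at rational multiples of
$\pi$, \cite{Olver}. At irrational times it is continuous, \cite{Osk}. At almost
all times the upper box dimension of its graph lies in $[\frac32,\frac74]$,
\cite{CET,ES}.

For the linear chain, we can say how fast this profile is approached. The
right-moving constituent of the solution is, \cite{OS},
\[
u_R=\frac12+\frac2M\sum_{\text{odd }k=1}^{M/2}\cot(\tfrac12kh)\,\sin(kx-\omega_kt),
\qquad \omega_k=\frac2h\sin\tfrac12kh.
\]
Its coefficients are $2/(\pi k)+O(h^2k)$, and its phases differ from those of
$U_0$ by $\Delta_k=\frac1{80}\tau h^2k^5(1+O(h^2k^2))$. Up to $O(h^{1/2})$, the
mean square discrepancy is therefore
$8\pi^{-2}\sum k^{-2}\sin^2\frac12\Delta_k$. This is a Riemann sum in the variable
$y=(|\tau|h^2/160)^{1/5}k$, with integrand dominated by $C\min(y^8,y^{-2})$. Hence,
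for fixed $\tau\ne0$,
\begin{equation}\label{rate}
\nm{u_R(t,\cdot+t)-\tfrac12-U_0(\tau)}_2^2\ \sim\ \frac4{\pi^2}
\Bigl(\frac{|\tau|h^2}{160}\Bigr)^{1/5}\int_0^\infty\frac{\sin^2(y^5)}{y^2}\,dy.
\end{equation}
The oscillations seen on top of the quantized profiles in \cite{OS} thus die out,
but only like $M^{-1/5}$. Halving their size takes $32$ times as many masses.

We can now state the main result for the nonlinear chain.

\begin{theorem}\label{talbot}
Let $u$ solve \eqref{fput}, \eqref{force}, starting at rest from the step
\eqref{step}. Then \eqref{ulimit} holds with $U_R=U_L=U=U_0+Z$, where
$Z(\tau,\cdot)$ is H\"older continuous of every order less than one. Moreover:
\begin{enumerate}
\item[(a)] At rational times, $U$ has the same jumps as $U_0$, in both location
and size, and no other discontinuities.
\item[(b)] At irrational times, $U$ is continuous and its graph has the same upper
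box dimension as that of $U_0$. For almost all $\tau$, this lies in
$[\frac32,\frac74]$.
\item[(c)] If $\kappa=0$, then $U=U_0$. If $\kappa\neq0$, then $U$ fails to be
piecewise constant at each rational time at which $U_0$ has more than two jumps,
for instance at $\tau=\pi/5$.
\item[(d)] For every bounded interval $I$ of positive length, there are $c,C>0$
such that, for all large $M$,
\[
c\,M^{1/2}\le\int_I\ \sum_n|u_{n+1}-u_n|\,d\tau\le C\,M^{1/2}.
\]
\end{enumerate}
\end{theorem}

Part (d) concerns the chain itself. It says that, on average, the number of
squares of side $h$ needed to cover the polygon joining the displaced masses is of
order $h^{-3/2}$, as for a curve of dimension exactly $\frac32$. It is proved at
the end of Section~\ref{sec:est}. The other parts depend on the following
estimate.

\begin{theorem}\label{smooth}
Let $W$ solve \eqref{kdv}, where $W(0)$ is real, has mean zero, and has bounded
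Fourier coefficients. Then, for all $\tau\in\mathbb R$ and $n\neq0$,
\[
\bigl|\widehat W_n(\tau)-e^{in^3\tau}\,\widehat W_n(0)\bigr|
\le C\,(1+|\tau|)\,\frac{\log^2(2+|n|)}{|n|}.
\]
\end{theorem}

Such data were studied by Bourgain, \cite{B97}, in the case of small measures, and
in general by Kappeler and Molnar, \cite{KM}, who showed that the Fourier
coefficients remain bounded. For data in $L^2$, comparisons with the linear flow
were obtained by integrable methods in \cite{KST}. Step 1 below is the standard
reduction of Hill's equation, as in \cite{KM}, and Step 2 recovers their bound in
the uniform form that we need. The main point is Step 3.

\begin{proof}
We may assume $\kappa\ne0$, and work with $q=-2\kappa W$. Let $K_0\ge1$ bound the
Fourier coefficients of $q(0)$. By truncating its Fourier series and using
continuity of the flow in $H^{-1}$, it suffices to treat smooth $q$, with constants
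that depend only on $K_0$. By reality, we may take $n>0$. Put $k=n/2$ and
$d_n=(\log n)/n$. Let $\nm\cdot_A$ be the sum of the moduli of the Fourier
coefficients, and let $O_A$ denote a bound in this submultiplicative norm.

We first note a fact about the Riccati equation. Suppose $|\widehat q_j|\le K$,
where $K\ge1$, and $\operatorname{Re}\zeta\ge C_*K$, where $C_*$ is a large
absolute constant. Then there is a periodic solution to
\begin{equation}\label{ric}
r'+2\zeta r+r^2=q,\qquad\text{with}\qquad |2\zeta+ij|\,|\widehat r_j|\le2K.
\end{equation}
Indeed, $\sum_j|2\zeta+ij|^{-2}\le C/\operatorname{Re}\zeta$, so by the
Cauchy--Schwarz inequality $r\mapsto(\partial_\xi+2\zeta)^{-1}(q-r^2)$ is a
contraction of the indicated ball. The solution is smooth, depends smoothly on
parameters, and is real if $\zeta$ is.

\smallskip
\emph{Step 1: An eigenfunction.}
Suppose $|\widehat q_j|\le K$, that $n\ge3$, and that $Kd_n$ is below a small
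absolute constant. Consider a real eigenfunction
\[
-\psi''+q\psi=\lambda\psi,\qquad \psi=\sum_{j\in\mathbb Z}\psi_j\,e^{i(k+j)\xi},
\qquad |\lambda-k^2|\le\tfrac14n,
\]
so that $(\lambda-k^2-j(j+n))\psi_j=\sum_l\widehat q_{j-l}\psi_l$. For $j\ne0,-n$
this gives $|\psi_j|\le2K\nm\psi_A/|j(j+n)|$, and the sum of these bounds is at
most $CKd_n\nm\psi_A$. Hence $\psi_0=\overline{\psi_{-n}}=\varrho e^{i\phi}$ with
$\varrho>0$. Using the equation for $j=0$ and $\widehat q_0=0$, we find
\begin{equation}\label{eig}
\psi=\varrho\bigl(e^{i\vartheta}+e^{-i\vartheta}+O_A(Kd_n)\bigr),\qquad
\widehat q_n=(\lambda-k^2)\,e^{2i\phi}+O(K^2d_n),
\end{equation}
where $\vartheta=k\xi+\phi$ and the implied constants are absolute. In particular,
$|\lambda-k^2|\le2K<\frac14n$. Such an eigenfunction exists: as the potential is
deformed linearly from $0$ to $q$, the last inequality prevents the eigenvalues
that start at $k^2$ from leaving the window $|\lambda-k^2|\le\frac14n$. By the Lax
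formulation of the KdV equation, if we choose $\psi$ at $\tau=0$ and evolve it by
\[
\psi_\tau=(2q+4\lambda)\psi'-q'\psi,
\]
it remains a real eigenfunction with the same $\lambda$.

\smallskip
\emph{Step 2: A uniform bound.}
Solve \eqref{ric} at $\tau=0$ with $\zeta=n+C_*K_0$, so that
$\nm r_2\le CK_0\zeta^{-1/2}$. Evolve $m=\zeta+r$ by the modified KdV equation in
\eqref{miura}, with $z=-\zeta^2$. The solution is global and smooth, and it
conserves $\av m$ and $\av{m^2}$, and hence $\nm r_2$. By \eqref{miura}, the
relation $q=r'+2\zeta r+r^2$ persists. Therefore $|\widehat q_n(\tau)|\le C_1n^{1/2}$
for all $\tau$ and $n\ge1$, where $C_1$ depends only on $K_0$.

Now take $K$ large, and consider a time interval about $0$ on which
$\sup_j|\widehat q_j|\le K$. For $n\le K^{3/2}$ we have
$|\widehat q_n|\le C_1K^{3/4}$. For $n>K^{3/2}$, comparing \eqref{eig} at times $0$
and $\tau$ gives $|\widehat q_n|\le K_0+CK^{1/2}\log K$. Both bounds are below
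$\frac12K$ for a suitable $K=K(K_0)$, and so, by continuity, $|\widehat q_j|\le K$
at all times. We fix this $K$ and absorb it into the constants. It remains to
treat large $n$.

\smallskip
\emph{Step 3: The phase.}
At each time, solve \eqref{ric} with $\zeta=\eta+ik$, where $\eta=C_*K$, and put
$m=\zeta+r$, $z=-\zeta^2$. Since $\av m=\zeta+O(1/n)$ has positive real part,
$\partial_\xi+2m$ is injective on periodic functions. The bracket in
\eqref{miura} therefore vanishes, which is to say $m_\tau=((2q+4z)m-q')'$. Define
the Darboux transforms $y=\psi'-m\psi$ and $\widetilde q=q-2m'$. Direct
substitution gives the classical identities
\begin{equation}\label{darboux}
y'+my=(z-\lambda)\psi,\qquad y''=(\widetilde q-\lambda)y,\qquad
y_\tau=(2\widetilde q+4\lambda)y'-\widetilde q\,'y.
\end{equation}

Our complex choice of $\zeta$ ensures that $y$ has no zeros. To see this, let
$\chi$ be the exponential of the mean zero primitive of $r-\av r$. By \eqref{ric},
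$\chi=1+O_A(d_n)$, and by \eqref{darboux},
$(\partial_\xi+\av m)(\chi y)=(z-\lambda)\chi\psi$. The Fourier multiplier
$(\partial_\xi+\av m)^{-1}$ is bounded by $2/\eta$. It equals $1/\eta+O(1/n)$ on
$e^{-ik\xi}$ and $O(1/n)$ on $e^{ik\xi}$. Thus \eqref{eig} gives, uniformly in
$\xi$,
\begin{equation}\label{y}
y=(z-\lambda)\,\eta^{-1}\varrho\,e^{-i\vartheta}\bigl(1+O(d_n)\bigr),
\end{equation}
and $z\ne\lambda$ because $z$ is not real.

Consequently, $\mu=y'/y+ik$ is the derivative of a periodic function, and
$\av\mu=0$. The first identity in \eqref{darboux} shows that, uniformly in $\xi$,
\[
\mu=\mu_0+O(d_n),\qquad \mu_0=\eta\,e^{2i\vartheta}-r.
\]
Put $a_j=1/(1+|j|)$. By \eqref{ric}, the Fourier coefficients of $\mu_0$ are at
most $C(a_{j-n}+a_{j+n})$. Hence $\nm{\mu_0}_2\le C$, and $|\av{\mu_0^3}|$ is
bounded by a multiple of the sum of the values of $a*a*a$ at $\pm n$ and $\pm3n$.
Since $(a*a*a)_l\le Ca_l\log^2(2+|l|)$, we conclude that
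\[
\av{\mu^3}=O(n^{-1}\log^2n).
\]

Finally, let $\widetilde m=y'/y=\mu-ik$, so that
$\widetilde q=\widetilde m'+\widetilde m^2+\lambda$. As $\av{\widetilde q}=0$, we
have $\av{\mu^2}=k^2-\lambda$. The last identity in \eqref{darboux} now yields the
exact formula
\[
\av{y_\tau/y}=2\av{\widetilde m^3}+6\lambda\av{\widetilde m}
=2ik^3-6ik\av{\mu^2}+2\av{\mu^3}-6ik\lambda=-4ik^3+2\av{\mu^3}.
\]
Integrate in time, take imaginary parts, and use \eqref{y}, with $\phi$ chosen
continuously. The result is
\[
2\phi(\tau)-2\phi(0)=n^3\tau+O\bigl((1+|\tau|)\,n^{-1}\log^2n\bigr).
\]
Since $\lambda-k^2$ is constant and bounded, the theorem follows from \eqref{eig}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{talbot}, except for part \rm(d)]
The convergence is Theorem~\ref{limit}. By Theorem~\ref{smooth},
$\widehat Z_n=O(n^{-2}\log^2|n|)$ as $|n|\to\infty$, so $Z\in C^\gamma$ for all
$\gamma<1$. This proves (a) and the continuity in (b). If the circle is divided
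into intervals of length $\ell$, adding $Z$ changes the sum of the oscillations
over these intervals by $O(\ell^{\gamma-1})$, and so it does not change the upper
box dimension.

For (c), suppose $\kappa\ne0$ and $U$ is piecewise constant at a rational time at
which $U_0$ has $J>2$ jumps. Then $Z$ is continuous, piecewise constant, and of
mean zero, and hence vanishes. Thus $q=-2\kappa U'$ is a sum of $J$ delta
functions, with weights $c_j\ne0$, separated by distances
$\ell_j\in\pi\mathbb Q$. Consider the trace of the monodromy matrix of
$-\psi''+q\psi=k^2\psi$, where now $k>0$ is arbitrary. It is conserved by smooth
KdV solutions. It is also continuous on mean zero potentials in $H^{-1}$: if
$q=\Sigma'$ with $\Sigma\in L^2$, then $(\psi,\psi'-\Sigma\psi)$ solves a first
order system whose coefficients $\pm\Sigma$, $1$, $-\Sigma^2-k^2$ depend
continuously on $\Sigma$ in $L^1$. The trace is therefore the same at times $0$
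and $\tau$.

In the variables $(\psi,\psi'/k)$, the monodromy is a product of rotations through
the angles $k\ell_j$ and shears by the amounts $c_j/k$. Its trace has the form
\[
\sum_{l=0}^Jk^{-l}\,T_l(k),\qquad T_J(k)=\prod_{j=1}^Jc_j\sin k\ell_j.
\]
At time $0$ the same formula holds with $J=2$, and all the functions $T_l$ at both
times have a common period. Choose $k_0$ with $T_J(k_0)\ne0$, and let $k$ run over
the translates of $k_0$ by this period. We obtain two polynomials in $1/k$ of
different degrees that agree at infinitely many points, which is a contradiction.

At $\tau=\pi/5$, the jump of $U_0$ at $\xi=j\pi/5$ is
\[
\frac15\sum_{\text{odd }k\bmod10}e^{i\pi(k^3+jk)/5}
=\pm\frac15\sum_{l\bmod5}e^{2\pi i(4l^3+jl)/5}.
\]
It vanishes only if $l\mapsto4l^3+jl$ permutes the residues modulo $5$, which
happens only when $5\mid j$. There are thus eight jumps.
\end{proof}

\begin{remark}
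Theorems \ref{limit} and \ref{smooth} apply equally to the samples of any
displacement of bounded variation. They also give a form of revival. For the step,
at rational times, each wave $v\mp p$ converges in its moving frame to a finite
sum of delta functions plus a square integrable function. The convergence is only
in $H^{-2/3}$, while $\nm v_2^2+\nm p_2^2$ is of order $1/h$, so the revival is
a statement about local averages and need not be visible in the individual springs.
\end{remark}

\section{Uniform Estimates for Nonlinear FPUT Chains.}\label{sec:est}

We now turn to the proof of Theorem~\ref{limit}. Decreasing $s$ if necessary, we
assume $\frac13<s<\frac38$. We also assume $\epsilon\ne0$. This loses nothing,
since no constant will depend on a lower bound for $|\epsilon|$, and, for fixed
$h$, the solution depends continuously on $\alpha$. For $\sigma\ge1$, put
\[
\nm a_{(\sigma)}^2=\sum_k\frac{|\widehat a_k|^2}{k^2+\sigma^2}
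\le\sigma^{-2s}\nm a_{H^{s-1}}^2.
\]

\begin{proposition}\label{apriori}
There are $\Gamma,\sigma_0\ge1$ such that, for every $T$ and all sufficiently small
$h$, the following bound holds for $|\tau|\le T$:
\begin{equation}\label{boot}
\nm v_{(\sigma)}+\nm p_{(\sigma)}\le\Gamma\sigma^{-s}\qquad
\text{for all }\sigma\ge\sigma_0.
\end{equation}
\end{proposition}

We argue by continuity. Until the proof is complete, suppose that \eqref{boot}
holds for $|\tau|\le T'$, where $T'\le T$ and $\sigma_0$ is large depending on
$\Gamma$. The letter $C$ denotes constants independent of $\Gamma$, $\sigma$ and
$T$, while $C_\Gamma$ may depend on $\Gamma$ and $T$. We take $h$ small depending
on both.

A dyadic summation of \eqref{boot} shows that
\begin{equation}\label{sob}
v,\ p\ \text{ are bounded in } H^{s'-1}\ \text{ for every } s'<s.
\end{equation}
Define $Q,P$, of mean zero, by $\nabla^+Q=v$ and $\nabla^-P=p$. Then $Q=u-\av u$,
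and
\begin{equation}\label{QP}
\dot Q=\nabla^-P,\qquad \dot P=\nabla^+Q+h^2\cN^0,\qquad \cN^0=\cN-\av\cN.
\end{equation}
Both are bounded in $H^{1/3}$ and are $O(h^{-1/2})$ in $H^1$. Splitting their
Fourier sums at $|k|=h^{-3/4}$, and interpolating between \eqref{sob} and
\eqref{energy}, we obtain
\begin{equation}\label{sup}
\nm Q_\infty+\nm P_\infty\le C_\Gamma h^{-1/8},\qquad
\nm{(v,p)}_{H^{-1/8}}\le C_\Gamma h^{-13/32}.
\end{equation}

The first task is to show that, at most times, the energy is spread out along the
chain. We begin with the linear system.

\begin{lemma}\label{strich}
Let $I$ be an interval of length $\ell\le1$. Every solution to $\dot v=\nabla^+p$,
$\dot p=\nabla^-v$ satisfies
\[
\Bigl(\frac1\ell\int_I\nm v_4^4\,d\tau\Bigr)^{1/4}
\le C\nm{(v,p)}_2+C\ell^{-1/8}\nm{(v,p)}_{H^{-1/8}},
\]
where the norms on the right are independent of time.
\end{lemma}

\begin{proof}
The combinations $e^{-ikh/2}\widehat v_k\mp\widehat p_k$ evolve by the factors
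$e^{\mp i\omega_kt}$. Up to reflections in $x$ and $t$, and apart from the constant
mode, it suffices to estimate $a=\sum_{0<k\le M/2}c_ke^{i(kx-\omega_kt)}$. The sums
$j=k_1+k_2$ lie in $[2,M]$, and so, by Parseval's formula for $a^2$,
\[
\nm a_4^4=\sum_j\Bigl|\sum_{k_1+k_2=j}c_{k_1}c_{k_2}e^{-i\tau\Omega_{j,d}}\Bigr|^2,
\qquad \Omega_{j,d}=\frac{96}{h^3}\sin\frac{jh}4\cos\frac{dh}4,
\]
where $d=|k_1-k_2|$. For given $j$, each $d$ arises from at most two pairs. As
$jh/4\le\pi/2$ and $dh/4\le\pi/4$, we have
$|\Omega_{j,d}-\Omega_{j,d'}|\ge cj(d-d')^2$. Majorize the indicator function of
$I$ by a Gaussian of width $\ell$, and expand the square. The resulting matrix in
$d,d'$ is bounded by $C\exp(-c\,\ell^2j^2(d-d')^4)$, and so has row sums at most
$C(1+(\ell j)^{-1/2})$. By Schur's test,
\[
\frac1\ell\int_I\nm a_4^4\,d\tau\le C\sum_{k_1,k_2}
\bigl(1+\ell^{-1/2}(k_1+k_2)^{-1/2}\bigr)|c_{k_1}|^2|c_{k_2}|^2.
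\]
The inequality $(k_1+k_2)^{-1/2}\le(k_1k_2)^{-1/4}$ completes the proof.
\end{proof}

\begin{lemma}\label{L4}
The nonlinear solution satisfies
$\int_{-T'}^{T'}\nm v_4^4\,d\tau\le C_\Gamma h^{-2}$.
\end{lemma}

\begin{proof}
The quadratic force can be removed by an explicit change of variables. Put
\[
X_n=Q_n^2+Q_{n+1}^2+2P_n^2,\qquad Y_n=2Q_n(P_n+P_{n-1}).
\]
From \eqref{QP},
\[
\dot X=\nabla^+Y+4h^2P\cN^0,\qquad
\dot Y_n=\nabla^-(X-h^2v^2)_n+2h^2Q_n(\cN^0_n+\cN^0_{n-1}).
\]
Therefore $\widetilde v=v+\frac12\epsilon X$ and $\widetilde p=p+\frac12\epsilon Y$
solve the linear system with forcing terms $h^2G_1$ and $h^2G_2$, where
\[
G_1=2\epsilon P\cN^0,\qquad
G_{2,n}=\epsilon Q_n(\cN_n^0+\cN^0_{n-1})+\nabla^-(\cN-\tfrac12\epsilon v^2)_n.
\]
By \eqref{system}, \eqref{energy} and \eqref{sup},
\[
\nm{G_1}_2+\nm{G_2}_2\le C_\Gamma h^{-1/8}\nm v_4^2,\qquad
\nm X_\infty+\nm Y_\infty\le C_\Gamma h^{-1/4}.
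\]
Take $\ell=h^{3/4}$. For $[\tau_0,\tau_1]\subset[-T',T']$ of length at most $\ell$,
let $\Lambda^4=\ell^{-1}\int_{\tau_0}^{\tau_1}\nm v_4^4\,d\tau$. Apply
Lemma~\ref{strich} to Duhamel's formula starting at $\tau_0$, recalling that
$h^2dt=24\,d\tau$. This gives
\[
\Lambda\le C_\Gamma\Bigl(h^{-1/2}+\ell^{-1/8}h^{-13/32}
+\ell^{-1/8}h^{-1/8}\int_{\tau_0}^{\tau_1}\nm v_4^2\,d\tau\Bigr).
\]
The integral is at most $\ell\Lambda^2$, and so
$h^{1/2}\Lambda\le C_\Gamma+C_\Gamma h^{1/32}(h^{1/2}\Lambda)^2$. Since $\Lambda$ is
continuous in $\tau_1$ and vanishes at $\tau_1=\tau_0$, it follows that
$h^{1/2}\Lambda\le2C_\Gamma$ for small $h$. Now sum over consecutive intervals.
\end{proof}

The second task is to construct almost conserved quantities. Fix
$\sigma_0\le\sigma\le1/h$. Given a real lattice function $r$, put
\[
\rho=\epsilon h^2v,\qquad m=\sigma+\epsilon r,\qquad
A=e^{\rho/2+hm},\qquad B=e^{\rho/2-hm}.
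\]
At each time, we determine $r$ from the discrete Riccati equation
\begin{equation}\label{dric}
A_n+B_{n-1}=2\cosh h\sigma+\epsilon h^2p_n.
\end{equation}
Let $a^\pm=\frac12hv\pm r$ and $E(y)=e^y-1-y$. After division by $\epsilon h^2$,
equation \eqref{dric} becomes
\begin{equation}\label{dric2}
Dr=-w-g-\cE(r),
\end{equation}
where
\begin{gather*}
Dr_n=\frac{e^{h\sigma}r_n-e^{-h\sigma}r_{n-1}}h,\qquad
w_n=\frac{v_n+v_{n-1}}2-p_n,\\
g_n=\frac{(e^{h\sigma}-1)v_n+(e^{-h\sigma}-1)v_{n-1}}2,\qquad
\cE_n=\frac{e^{h\sigma}E(\epsilon ha^+_n)+e^{-h\sigma}E(\epsilon ha^-_{n-1})}
{\epsilon h^2}.
\end{gather*}
The symbol of $D$ has squared modulus
$4h^{-2}(\sinh^2h\sigma+\sin^2\frac12kh)\asymp\sigma^2+k^2$. Together with the
Hausdorff--Young inequality $\nm a_4\le\nm{\widehat a}_{\ell^{4/3}}$, this gives
\begin{equation}\label{D}
\nm{D^{-1}a}_2\asymp\nm a_{(\sigma)},\qquad
\nm{D^{-1}a}_4\le C\sigma^{-3/4}\nm a_2,\qquad
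\nm{D^{-1}a}_2\le C\sigma^{-1/2}\nm a_1.
\end{equation}
In any Lebesgue norm, the triangle inequality gives $\nm{Da}\ge2\sigma\nm a$. Since
$\nabla^-=e^{h\sigma}D-(e^{2h\sigma}-1)/h$, the operator $D^{-1}\nabla^-$ is
uniformly bounded in each of these norms.

\begin{lemma}\label{riccati}
Equation \eqref{dric} has a solution $r$, depending smoothly on time, with
\[
\nm r_4\le C\Gamma\sigma^{1/4-s}\le\tfrac12,\qquad
\nm{r+D^{-1}w}_2\le C\sigma^{-1/2}.
\]
It evolves according to
\begin{equation}\label{volterra}
\epsilon h\,\dot r=\tfrac12(\nabla^-B-\nabla^+A)+\epsilon h\,\nu,\qquad
\text{where}\qquad \nm\nu_{4/3}\le Ch^4\nm v_4^3.
\end{equation}
\end{lemma}

\begin{proof}
On the ball $\nm r_4\le1$ we have $\nm r_\infty\le M^{1/4}$, and so, by
\eqref{energy}, $\nm{a^\pm}_4\le2$ and $\nm{ha^\pm}_\infty\le Ch^{3/4}$. Hence
$\cE$ is bounded and Lipschitz from this ball to $L^2$, with constant $C$. Also
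$\nm g_2\le C\sigma h^{1/2}\le C\sigma^{1/2}$. Decomposing into the ranges
$|k|\le\sigma$ and $2^j\sigma<|k|\le2^{j+1}\sigma$, we find from the
Hausdorff--Young inequality and \eqref{boot} that
\[
\nm{D^{-1}w}_4\le C\sum_{j\ge0}(2^j\sigma)^{1/4}\nm w_{(2^j\sigma)}
\le C\Gamma\sigma^{1/4-s}.
\]
By \eqref{D}, if $\sigma_0$ is large, then $r\mapsto-D^{-1}(w+g+\cE(r))$ is a
contraction of the ball, and its fixed point obeys both stated bounds. Smoothness
in time follows from the implicit function theorem.

Define $\nu$ by the equation in \eqref{volterra}. Since $AB=e^\rho$, equations
\eqref{system} and \eqref{dric} give
\[
\dot\rho=\nabla^+A+\nabla^-B,\qquad
\epsilon h^2\dot p=\nabla^-(AB)+\epsilon h^6\nabla^-R,\qquad |R|\le C|v|^3.
\]
Here $R$ measures the deviation of the force from that of the Toda lattice. It
follows that
\[
\dot A=A(\nabla^-B+\epsilon h\nu),\qquad \dot B=B(\nabla^+A-\epsilon h\nu).
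\]
Now differentiate \eqref{dric}. Because
$A_n\nabla^-B_n+B_{n-1}\nabla^+A_{n-1}=\nabla^-(AB)_n$, what remains is
$A_n\nu_n-B_{n-1}\nu_{n-1}=h^5\nabla^-R_n$. Writing
$A=e^{h\sigma}+\epsilon h\,\widetilde a^+$ and
$B=e^{-h\sigma}+\epsilon h\,\widetilde a^-$, where $|\widetilde a^\pm|\le C|a^\pm|$,
this is
\begin{equation}\label{nu}
D\nu_n=h^4\nabla^-R_n-\epsilon\,(\widetilde a^+_n\nu_n-\widetilde a^-_{n-1}\nu_{n-1}).
\end{equation}
By \eqref{D}, H\"older's inequality, and the boundedness of $D^{-1}\nabla^-$,
\[
\nm\nu_{4/3}\le Ch^4\nm v_4^3+C\sigma^{-1/2}\nm\nu_{4/3}.
\]
The last term can be absorbed when $\sigma_0$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{apriori}]
Since $\av w=\av g=0$, the mean of \eqref{dric2} shows that
\[
\cI:=-\frac{2\sinh h\sigma}{\epsilon h}\,\av r=\frac{\av\cE}\epsilon
\asymp\nm{a^+}_2^2+\nm{a^-}_2^2\asymp\nm r_2^2+h^2\nm v_2^2.
\]
As $h^2\nm v_2^2\le Ch\le C/\sigma$, Lemma~\ref{riccati} and \eqref{D} imply
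\begin{equation}\label{equiv}
\cI+\sigma^{-1}\asymp\nm w_{(\sigma)}^2+\sigma^{-1},
\end{equation}
with constants independent of $\Gamma$. The means of \eqref{volterra} and
\eqref{nu} give $\dot\cI=\av{(\widetilde a^+-\widetilde a^-)\nu}$. Moreover,
$\nm{a^\pm}_4\le C\Gamma\sigma^{1/4-s}$, since
$h^{1/4}\le\sigma^{-1/4}\le\sigma^{1/4-s}$. Thus, by Lemma~\ref{L4},
\[
|\cI(\tau)-\cI(0)|\le C_\Gamma\,\sigma^{1/4-s}h^2\int_{-T'}^{T'}\nm v_4^3\,d\tau
\le C_\Gamma\bigl(h^{1/2}\sigma^{1/4+s}\bigr)\,\sigma^{-2s}.
\]
Let $\sigma_1=h^{-1/(2-2s)}\le1/h$. For $\sigma\le\sigma_1$, the factor in
parentheses is at most $h^{(3/4-2s)/(2-2s)}$, which tends to zero because
$s<\frac38$. For small $h$ the change in $\cI$ is therefore at most $\sigma^{-2s}$,
and \eqref{equiv} and \eqref{data} give $\nm w_{(\sigma)}\le C\sigma^{-s}$.

The reversed solution $u(-t)$ satisfies the same hypotheses, so the same bound
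holds with the sign of $p$ changed in $w$. This controls $p$ and
$\frac12(v_n+v_{n-1})$. The latter differs from $v$ by $\frac12h\nabla^-v$, whose
norm $\nm\cdot_{(\sigma)}$ is at most $h\nm v_2\le C\sigma^{-s}$. For
$\sigma\ge\sigma_1$, \eqref{energy} alone gives
$\nm v_{(\sigma)}+\nm p_{(\sigma)}\le C\sigma^{-1}h^{-1/2}\le C\sigma^{-s}$.

We have recovered \eqref{boot} with a constant $C$ that is independent of $\Gamma$
and $T$, and, by \eqref{data}, it holds with such a constant at $\tau=0$. Choosing
$\Gamma=2C$, continuity in time allows us to take $T'=T$.
\end{proof}

All the estimates of this section are now valid on $[-T,T]$, and from here on
constants may depend on $\Gamma$ and $T$.

\begin{proof}[Proof of Theorem~\ref{talbot}\,\rm(d)]
The sum in question equals $2\pi\nm v_1$, so the upper bound follows from
\eqref{energy}. For the step, $\nm v_2^2+\nm p_2^2\ge c/h$ at all times. Also,
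\[
\frac d{dt}\av{Qp}=\nm p_2^2-\nm v_2^2-h^2\av{v\cN},
\]
where the last term is $O(1)$ and $\av{Qp}=O(h^{-1/2})$. Integrating shows that
$\int_I\nm v_2^2\,d\tau\ge c/h$. We finish with an interpolation of the kind used
for dimension bounds in \cite{ES}. By H\"older's inequality and Lemma~\ref{L4},
\[
\int_I\nm v_1\,d\tau\ge\Bigl(\int_I\nm v_2^2\,d\tau\Bigr)^{3/2}
\Bigl(\int_I\nm v_4^4\,d\tau\Bigr)^{-1/2}\ge c\,h^{-1/2}.\qedhere
\]
\end{proof}

\section{Passage to the Continuum Limit.}\label{sec:lim}

We cannot take the limit directly in \eqref{system}, because $\av{v^2}$ may be as
large as $1/h$. Instead we take it in the equation for $r$, which is one
derivative smoother than $v$.

\begin{proof}[Proof of Theorem~\ref{limit}]
Fix $\sigma=\sigma_0$, and put
\[
b_n=r_n+\tfrac12(Q_n+Q_{n+1})-P_n,\qquad \Pi_j=(m^j-\sigma^j)/\epsilon.
\]
Each $\Pi_j$ is a polynomial in $r$ and $\epsilon$; for instance,
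$\Pi_2=2\sigma r+\epsilon r^2$. By \eqref{dric2},
$\nabla^-b=\nabla^-r+w=(\nabla^--D)r-g-\cE$ is bounded in $L^2$, and $\av b=\av r$
is bounded. Hence $b$ is bounded in $H^1$, and by \eqref{sob}, $r$ is bounded in
$H^{s'}$ for every $s'<s$.

\smallskip
\emph{Step 1: The equation for a fixed mode.}
Write $A=\mathcal C+\mathcal S$ and $B=\mathcal C-\mathcal S$, where
$\mathcal C=e^{\rho/2}\cosh hm$ and $\mathcal S=e^{\rho/2}\sinh hm$. Then
\eqref{volterra} becomes
\[
\epsilon h\,\frac{d\widehat r_k}{dt}=-i\,\frac{\sin kh}h\,\widehat{\mathcal S}_k
+\frac{1-\cos kh}h\,\widehat{\mathcal C}_k+\epsilon h\,\widehat\nu_k.
\]
By Taylor's theorem,
\[
\mathcal S=\sinh h\sigma+\epsilon hr+\epsilon h^3\bigl(\tfrac12vm+\tfrac16\Pi_3+R_1\bigr),
\qquad
\mathcal C=\cosh h\sigma+\epsilon h^2\bigl(\tfrac12v+\tfrac12\Pi_2+R_2\bigr),
\]
where $|R_1|+|R_2|\le Ch^2(1+|r|)(1+v^2+r^4)$. This bound has mean $O(h^{3/4})$. By
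Lemma~\ref{L4}, $h^{-2}\int|\widehat\nu_k|\,d\tau=O(h^{1/2})$. Thus, for each fixed
$k$, up to an error tending to zero in $L^1(-T,T)$,
\begin{equation}\label{mode}
\frac d{d\tau}\bigl(e^{ikt}\widehat r_k\bigr)=e^{ikt}\Bigl[4ik^3\widehat r_k
-12ik\,\widehat{(vm)}_k-4ik\,\widehat{(\Pi_3)}_k+6k^2\,\widehat{(v+\Pi_2)}_k\Bigr].
\end{equation}

The only term not yet known to be bounded is $vm=\sigma v+\epsilon vr$. By the
definition of $b$ and \eqref{QP},
\[
vr=vb-\tfrac12\nabla^+(Q^2)+\tfrac12\frac d{dt}(P^2)-h^2P\cN^0.
\]
The last term is $O(h^{7/8})$ in $L^1$. Multiply the $k$-th coefficient by
$e^{ikt}$, integrate in $\tau$, and integrate the third term by parts. Since
$d/dt=\frac1{24}h^2\,d/d\tau$, the boundary terms are $O(h^2)$. In the integrated
form of \eqref{mode} we may therefore replace
\begin{equation}\label{replace}
\widehat{(vr)}_k\qquad\text{by}\qquad
\widehat{(vb)}_k-\tfrac12ik\,\widehat{(Q^2+P^2)}_k,
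\end{equation}
with an error that tends to zero uniformly. The new expression is bounded. Indeed,
in the sum $\widehat{(vb)}_k=\sum_j\widehat v_j\,\widehat b_{k-j}$, with indices
modulo $M$, the terms with $|j|>J>2|k|$ contribute at most
$CJ^{-1/3}\nm v_{H^{-2/3}}\nm b_{H^1}$.

\smallskip
\emph{Step 2: Compactness.}
It follows that each $e^{ikt}\widehat r_k$ differs by $o(1)$ from a function of
$\tau$ that is bounded and Lipschitz, uniformly in $h$. Write $a\to\mathsf a$ if
$e^{ikt}\widehat a_k\to\widehat{\mathsf a}_k(\tau)$ uniformly on $[-T,T]$ for
every $k$. By the Arzel\`a--Ascoli theorem, any sequence $h\to0$ has a subsequence
along which $r\to\sr$. The bound in $H^{s'}$, with $s'>\frac13$, shows that
$\sr\in C([-T,T];H^{1/3})$. It also makes the high modes of $r$ uniformly small in
$L^4$, so that $r^2\to\sr^2$ and $r^3\to\sr^3$.

In formulas for the limit, we let $\epsilon=2\kappa$ and
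$\sfm=\sigma+\epsilon\sr$, and evaluate $\Pi_j$ at $\sr$. In \eqref{dric2} we have
$\nm g_2\to0$ and $\cE_n=\frac12\epsilon(r_n^2+r_{n-1}^2)+o(1)$ in $L^1$. Therefore
\begin{equation}\label{W}
v-p\to W:=-\sr'-\Pi_2,\qquad Q-P\to U,\qquad b\to\sfb:=\sr+U,
\end{equation}
where $U$ now denotes the mean zero primitive of $W$. Note that $\sfb'=-\Pi_2$. The
same argument applies to the reversed solution. Along a further subsequence, the
coefficients of $v+p$ and $Q+P$, multiplied by $e^{-ikt}$, therefore converge
uniformly to continuous functions of $\tau$.

\smallskip
\emph{Step 3: Averaging.}
Write $a\rightharpoonup\mathsf a$ if, for each $k\ne0$, the integral of
$e^{ikt}\widehat a_k-\widehat{\mathsf a}_k$ over every subinterval of $[-T,T]$
tends to zero. By the Riemann--Lebesgue lemma, a continuous function of $\tau$
multiplied by $e^{2ijt}$, $j\ne0$, contributes nothing to such limits. Hence
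$v+p\rightharpoonup0$ and $(Q+P)^2\rightharpoonup0$. Since $\av{v+p}=0$, the tail
estimate in Step 1, which holds equally for $p$, also gives
$(v+p)b\rightharpoonup0$ and $(v-p)b\to W\sfb=(U\sfb)'-U\sfb'$. Consequently,
\[
v\rightharpoonup\tfrac12W,\qquad Q^2+P^2\rightharpoonup\tfrac12U^2,\qquad
vb\rightharpoonup\tfrac12W\sfb.
\]
Using \eqref{replace} and $2U\sfb-U^2=\sfb^2-\sr^2$, we obtain
\[
vr\rightharpoonup\tfrac14(\sfb^2-\sr^2)'-\tfrac12U\sfb'
=-\tfrac12\sr\,\Pi_2-\tfrac14(\sr^2)',
\]
and so
\[
vm\rightharpoonup-\tfrac12\sfm\,\Pi_2-\tfrac14\Pi_2',\qquad
v+\Pi_2\rightharpoonup\tfrac12(\Pi_2-\sr').
\]
On substituting these into \eqref{mode}, the terms in $\Pi_2''$ cancel. What
remains is, in the sense of distributions,
\begin{equation}\label{gardner}
\sr_\tau+\sr'''=(6\,\sfm\,\Pi_2-4\,\Pi_3)'=(6\sigma\epsilon\,\sr^2+2\epsilon^2\sr^3)'.
\end{equation}

\smallskip
\emph{Step 4: Identification of the limit.}
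If $\kappa=0$, then $\sr$ and $W=-\sr'-2\sigma\sr$ solve the linear equation
\eqref{kdv}. If $\kappa\ne0$, then \eqref{gardner} and \eqref{W} say that
\[
\sfm_\tau+\sfm'''=(2\sfm^3-6\sigma^2\sfm)',\qquad
-2\kappa W=\sfm'+\sfm^2-\sigma^2.
\]
We now invoke the theorem of Molinet, Pilod, and Vento, \cite{MPV}, on the real
periodic modified KdV equation. For data in $H^{1/3}$, there is a solution in
$C([0,T_0];H^{1/3})$, where $T_0>0$ depends only on the norm of the data. It depends
continuously on the data, and it is the only distributional solution in
$L^\infty(0,T_0;H^{1/3})$. The transport term in our equation is removed by a
uniform translation, and negative times are covered by the symmetry
$(\tau,\xi)\mapsto(-\tau,-\xi)$.

Since $\sfm$ is bounded in $H^{1/3}$, we can divide $[0,T]$ and $[-T,0]$ into
finitely many intervals, on each of which $\sfm$ is the uniform $H^{1/3}$ limit of
smooth solutions. By \eqref{miura}, their Miura transforms are smooth KdV
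solutions, and they converge to $-2\kappa W$ uniformly in $H^{-1}$. Thus $W$ is the
Kappeler--Topalov solution on each interval, and hence on $[-T,T]$.

In either case $W(0)=v^0-p^0$, so $W=W_R$. As this limit does not depend on the
subsequence, $v-p\to W_R$ for the whole family. The reversed solution gives the
statement for $W_L$. Finally, the bound \eqref{sob} with $s'>\frac13$ upgrades the
convergence of the individual Fourier coefficients to convergence in $H^{-2/3}$ for
$v\mp p$, and in $H^{1/3}$ for $Q=u-\av u$.
\end{proof}

\section{Discussion.}

We have shown that a periodic FPUT chain released from a step exhibits the Talbot
effect at times $t=O(h^{-2})$, for any force of the form \eqref{force}, whether or
not the chain is integrable. The governing parameter is $\alpha/h$. If it tends to
zero, the limit is the linear profile. If it has a nonzero limit, the jumps and the
fractal dimension are unchanged, but the profile is in general no longer constant
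between the jumps. The computations in \cite{OS} used $M=64$ and
$\alpha=0.005,\ 0.05,\ 0.5$, for which $\alpha/h$ is about $0.05,\ 0.5,\ 5$. The
first case was reported to be almost the same as the linear chain, and the other
two visibly different, which is consistent with this threshold.

Several questions remain. Our results say nothing when $\alpha/h\to\infty$, and so
do not cover a unit step with fixed $\alpha\ne0$. Nor do they cover cubic forces
strong enough to affect the limit. The convergence in Theorem~\ref{limit} is in
$H^{1/3}$, and hence in $L^6$, but we do not prove pointwise convergence. Unlike the
estimates in \cite{KL,KY}, our compactness argument gives no rate, and it would be
interesting to know whether the linear rate \eqref{rate} persists when
$\kappa\ne0$. Finally, the exponent $-\frac23$ matches the uniqueness theorem of
\cite{MPV}, whereas the KdV flow exists in $H^{-1}$. Whether the chain follows it
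down to that endpoint is open.

\begin{thebibliography}{99}

\bibitem{BIT} Babin, A.V., Ilyin, A.A., Titi, E.S., On the regularization
mechanism for the periodic Korteweg--de Vries equation, \emph{Comm. Pure Appl.
Math.} \textbf{64} (2011), 591--648.

\bibitem{BP} Bambusi, D., Ponno, A., On metastability in FPU, \emph{Commun. Math.
Phys.} \textbf{264} (2006), 539--561.

\bibitem{BK} Berry, M.V., Klein, S., Integer, fractional and fractal Talbot
effects, \emph{J. Mod. Optics} \textbf{43} (1996), 2139--2164.

\bibitem{B93} Bourgain, J., Fourier transform restriction phenomena for certain
lattice subsets and applications to nonlinear evolution equations. II. The KdV
equation, \emph{Geom. Funct. Anal.} \textbf{3} (1993), 209--262.

\bibitem{B97} Bourgain, J., Periodic Korteweg de Vries equation with measures as
initial data, \emph{Selecta Math.} \textbf{3} (1997), 115--159.

\bibitem{CET} Chousionis, V., Erdo\u gan, M.B., Tzirakis, N., Fractal solutions of
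linear and nonlinear dispersive partial differential equations, \emph{Proc. London
Math. Soc.} \textbf{110} (2015), 543--564.

\bibitem{ES} Erdo\u gan, M.B., Shakan, G., Fractal solutions of dispersive partial
differential equations on the torus, \emph{Selecta Math.} \textbf{25} (2019), 11.

\bibitem{ET} Erdo\u gan, M.B., Tzirakis, N., Global smoothing for the periodic KdV
evolution, \emph{Int. Math. Res. Not.} (2013), 4589--4614.

\bibitem{FPU} Fermi, E., Pasta, J., Ulam, S., Studies of nonlinear problems. I,
Los Alamos Report LA-1940, 1955.

\bibitem{GMMP} Grava, T., Maspero, A., Mazzuca, G., Ponno, A., Adiabatic
invariants for the FPUT and Toda chain in the thermodynamic limit, \emph{Commun.
Math. Phys.} \textbf{380} (2020), 811--851.

\bibitem{HKY} Hong, Y., Kwak, C., Yang, C., On the Korteweg--de Vries limit for
the Fermi--Pasta--Ulam system, \emph{Arch. Ration. Mech. Anal.} \textbf{240}
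(2021), 1091--1145.

\bibitem{KvM} Kac, M., van Moerbeke, P., On an explicitly soluble system of
nonlinear differential equations related to certain Toda lattices, \emph{Adv.
Math.} \textbf{16} (1975), 160--169.

\bibitem{KM} Kappeler, T., Molnar, J., On the wellposedness of the KdV equation on
the space of pseudomeasures, arXiv:1610.00278, 2016.

\bibitem{KST} Kappeler, T., Schaad, B., Topalov, P., Qualitative features of
periodic solutions of KdV, \emph{Comm. Partial Diff. Eq.} \textbf{38} (2013),
1626--1673.

\bibitem{KT} Kappeler, T., Topalov, P., Global wellposedness of KdV in
$H^{-1}(\mathbb T,\mathbb R)$, \emph{Duke Math. J.} \textbf{135} (2006), 327--360.

\bibitem{KOVW} Killip, R., Ouyang, Z., Vi\c san, M., Wu, L., Continuum limit for
the Ablowitz--Ladik system, \emph{Nonlinearity} \textbf{36} (2023), 3751--3775.

\bibitem{KV} Killip, R., Vi\c san, M., KdV is well-posed in $H^{-1}$, \emph{Ann.
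Math.} \textbf{190} (2019), 249--305.

\bibitem{KVZ} Killip, R., Vi\c san, M., Zhang, X., Low regularity conservation
laws for integrable PDE, \emph{Geom. Funct. Anal.} \textbf{28} (2018), 1062--1090.

\bibitem{KL} Koch, H., Liu, R., The Fermi--Pasta--Ulam system and the
Korteweg--de Vries equation: a low-regularity continuum limit, arXiv:2609.27190,
2026.

\bibitem{KoT} Koch, H., Tataru, D., Conserved energies for the cubic nonlinear
Schr\"odinger equation in one dimension, \emph{Duke Math. J.} \textbf{167} (2018),
3207--3313.

\bibitem{KY} Kwak, C., Yang, C., Periodic FPU system: Continuum limit to KdV via
regularization and Fourier analysis, arXiv:2502.00786, 2025.

\bibitem{Miura} Miura, R.M., Korteweg--de Vries equation and generalizations. I. A
remarkable explicit nonlinear transformation, \emph{J. Math. Phys.} \textbf{9}
(1968), 1202--1204.

\bibitem{MPV} Molinet, L., Pilod, D., Vento, S., On unconditional well-posedness
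for the periodic modified Korteweg--de Vries equation, \emph{J. Math. Soc. Japan}
\textbf{71} (2019), 147--201.

\bibitem{Olver} Olver, P.J., Dispersive quantization, \emph{Amer. Math. Monthly}
\textbf{117} (2010), 599--610.

\bibitem{OS} Olver, P.J., Stern, A., Dispersive fractalization in linear and
nonlinear Fermi--Pasta--Ulam--Tsingou lattices, arXiv:2005.12260, 2020.

\bibitem{Osk} Oskolkov, K.I., A class of I.M. Vinogradov's series and its
applications in harmonic analysis, in: \emph{Progress in Approximation Theory},
Springer, New York, 1992, pp. 353--402.

\bibitem{SW} Schneider, G., Wayne, C.E., Counter-propagating waves on fluid
surfaces and the continuum limit of the Fermi--Pasta--Ulam model, in:
\emph{International Conference on Differential Equations (Berlin, 1999)}, World
Scientific, River Edge, NJ, 2000, pp. 390--404.

\bibitem{Talbot} Talbot, H.F., Facts relating to optical science. No. IV,
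\emph{Philos. Mag.} \textbf{9} (1836), 401--407.

\bibitem{ZK} Zabusky, N.J., Kruskal, M.D., Interaction of ``solitons'' in a
collisionless plasma and the recurrence of initial states, \emph{Phys. Rev. Lett.}
\textbf{15} (1965), 240--243.

\end{thebibliography}

\end{document}
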